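# The limit shape of a set dispersed by an isotropic Brownian flow in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under an isotropic Brownian flow most of a set spreads diffusively, while its diameter grows linearly. A limit shape on the linear scale was known only in the plane, and for isotropic flows only in probability. We prove an almost sure shape theorem in every dimension, for all incompressible flows and an explicit range of compressible ones. The rescaled image of a set converges to a deterministic ball, and its rescaled trajectories converge to the corresponding set of Lipschitz paths. We also show that two features of the planar theory fail in high dimensions: curves can spread strictly more slowly than solid sets, and the swept region need not fill the limit shape.

## 1. Introduction

An isotropic Brownian flow (IBF) on $\mathbb R^d$, $d\ge2$, is the flow $\phi_{s,t}$ of $d\phi=M(dt,\phi)$. Here $M$ is a centred Gaussian field with covariance $(s\wedge t)\,b(x-y)$, where
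$$b(z)=B_N(|z|)I+\big(B_L(|z|)-B_N(|z|)\big)zz^{T}/|z|^2 .$$
As in [DS], we assume $b\in C^4$, $b(0)=I$, and $b(z)\to0$ at infinity. Put $\beta_L=-B_L''(0)$ and $\beta_N=-B_N''(0)$. The Lyapunov exponents are $\lambda_i=\frac12((d-i)\beta_N-i\beta_L)$. Always $\beta_N/\beta_L\le\frac{d+1}{d-1}$, with equality exactly for incompressible flows. Write $\phi_t=\phi_{0,t}$, and let $\mathcal W_t(K)=\bigcup_{s\le t}\phi_s(K)$ be the region swept by a set $K$. Balls $B(x,r)$ are closed, and $|A|$ denotes Lebesgue measure.

### Previous results

Dimitroff and Scheutzow [DS] proved that when $\lambda_1>0$ the bulk of $\phi_t(K)$ is Gaussian on the scale $\sqrt t$. The extent of $\phi_t(K)$ is much larger. Confirming a conjecture of Carmona, Cranston, Scheutzow and Steinsaltz [CSS1, CSS2] bounded its diameter above and below by multiples of $t$. Scheutzow [S] improved the upper bound. Scheutzow and Steinsaltz [SS] showed that sufficiently slow paths are followed by orbits to within $O(\log t)$. These results do not give matching constants.

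Exact results were known only for $d=2$:

- Dolgopyat, Kaloshin and Koralov [DKK] proved a shape theorem for $\mathcal W_t$ for periodic incompressible flows.
- For IBFs with $\lambda_1>0$, van Bargen [vB] proved that $B(0,(v-\varepsilon)t)\subset\mathcal W_t\subset B(0,(v+\varepsilon)t)$ with probability tending to one. The inner inclusion holds almost surely for large $t$. The constant $v$ is the same for all nontrivial bounded connected $K$.
- Biskamp [B] proved the corresponding theorem for trajectories, in probability.

These proofs rely on planar topology. To my knowledge, for $d\ge3$ even the existence of $\lim t^{-1}\operatorname{diam}\phi_t(K)$ was open.

### New results

We assume
$$\frac{\beta_N}{\beta_L}>\max\Big\{1,\frac{d+2}{2d-2}\Big\}.\tag{H}$$
This covers every incompressible IBF. It also covers the class $\beta_N/\beta_L>d/(d-1)$ for which [DS] proved persistence of volume. No rate of decay of $b$ is assumed.

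**Theorem 1.** Let $d\ge2$ and assume (H). There is a constant $v\in(0,\infty)$ with the following property. Let $K$ be a compact set containing a $C^2$ submanifold of dimension $\lfloor d/2\rfloor$. For example, $K$ may have nonempty interior, or be a smooth arc if $d\le3$. Then almost surely, as $t\to\infty$:

**(a)** $t^{-1}\phi_t(K)\to B(0,v)$ in the Hausdorff metric. In particular $t^{-1}\operatorname{diam}\phi_t(K)\to2v$.

**(b)** The set of paths $\{s\mapsto t^{-1}\phi_{st}(x):x\in K\}$ converges, in the Hausdorff metric of $C([0,1];\mathbb R^d)$, to the set of $v$-Lipschitz paths starting at $0$.

**(c)** For all $\varepsilon,r>0$ and all large $t$,
$$B(0,(v-\varepsilon)t)\subset\mathcal W_t(K)+B(0,r),\qquad \mathcal W_t(K)\subset B(0,(v+\varepsilon)t).$$

Moreover:

**(d)** If $g:[0,\infty)\to\mathbb R^d$ has Lipschitz constant less than $v$, then almost surely some $x\in K$ satisfies $|\phi_t(x)-g(t)|=O(\log t)$.

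In general, $K$ cannot be an arbitrary curve, and the thickening in (c) cannot be removed.

**Theorem 2.** Consider the incompressible IBF with $b_{ij}=\frac1{d-1}(\partial_i\partial_j-\delta_{ij}\Delta)e^{-|z|^2/2}$.

1. If $d\ge4$, then $v\ge d/\sqrt8$.
2. For every compact $C^1$ arc $\gamma$, almost surely $\limsup_t t^{-1}\max_{\gamma}|\phi_t|\le\sqrt{d+1}$.
3. For every compact $K$ and $u>\sqrt{2d+4}$, almost surely $|\mathcal W_t(K)\setminus B(0,ut)|\to0$.

Thus curves are strictly slower than balls for $d\ge9$. For $d\ge18$, the swept region has vanishing volume in an outer shell of the limit shape.

One of our lemmas also extends the persistence theorem of [DS], which concerns open sets and requires $\beta_N/\beta_L>d/(d-1)$.

**Proposition 3.** If $\beta_N/\beta_L>\frac{d+2}{2d-2}$, then for every Borel set $A$ with $0<|A|<\infty$, almost surely $\lim_t|\phi_t(A)|>0$.

I do not know whether these conditions on $\beta_N/\beta_L$ can be weakened to $\lambda_1>0$.

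### Method

Let $Q=[0,1]^d$ and $M_n=\max_{x\in Q}|\phi_n(x)-x|$. We define
$$v=\inf\Big\{u>0:\ \limsup_n\tfrac1n\log\mathbb P(M_n\ge un)<0\Big\}.\tag{1}$$
The upper bounds then follow from the Borel–Cantelli lemma. The problem is to show that every speed that is not exponentially unlikely is realised almost surely. Subadditivity does not apply, because the image of a ball may be exponentially thin near its fastest point.

We work instead with small $k$-dimensional discs. Rare fast orbits yield fast orbit segments along which a $k$-disc can be carried with subexponential loss. Time reversal lets us take $k\le d/2$ (Section 6). For such $k$, typical orbits expand $k$-discs, so a disc can be repaired and delivered to the start of the next fast segment (Sections 3–5). A concentration argument provides enough fast segments (Section 7).

The linking of regular segments is inspired by Katok [Ka], and the concentration argument by Kesten [Ke]. Steering towards a moving target is the ball-chasing idea of [SS].

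## 2. Standard facts

The following facts can be found in [BH, LJ, Ku]; see also [DS, §2]. Let $\mathcal F_t$ be the filtration of the flow, and let $[F]$ denote the $\frac12$-Hölder seminorm. Put $d_2=2\lambda_1/\beta_L\le d$. We use (H) only through
$$\lambda_k>0\ \text{ for }k\le d/2,\qquad d_2>d/2 .$$

**(F1)** The maps $f_i=\phi_{i-1,i}$ are i.i.d. diffeomorphisms. Their law is invariant under inversion and under conjugation by isometries.

**(F2)** The process $\phi_t(x)-x$ is a standard Brownian motion. The derivative solves the Itô equation $d(D\phi_t(x))=d\Xi_t\,D\phi_t(x)$, where $\Xi$ is an independent matrix Brownian motion with
$$\mathbb E\,\Xi_1^{ij}\Xi_1^{lm}=\beta_N\delta_{il}\delta_{jm}+\tfrac12(\beta_L-\beta_N)(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}).$$
This has three consequences.

- For a unit vector $e$, $\mathbb E|D\phi_t(x)e|^p=\exp(t(p\lambda_1+p^2\beta_L/2))$.
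- The Jacobian $\det D\phi_t(x)$ is the exponential martingale of $\operatorname{tr}\Xi$. By Girsanov's theorem, weighting by it gives $\Xi$ the drift $a_*I$, where $a_*=\beta_L(d-d_2)/2\ge0$.
- For a $k$-plane $E$, the process $D\phi_t(x)E$ is an invariant elliptic diffusion on the Grassmannian $\mathrm{Gr}_k$. Its law converges in total variation, uniformly in $E$, to the invariant probability $\nu_k$.

**(F3)** The maximal displacement of a bounded set over a bounded time interval has all exponential moments [CSS2]. Put
$$H(f,x)=\max\big\{\|Df(x)\|,\ \|Df(x)^{-1}\|,\ [Df]_{B(x,1)},\ [D(f^{-1})]_{B(f(x),1)}\big\}.$$
Then $\sup_{x\in Q}H(f_1,x)$ has all moments. For the terms involving $f_1$, this follows from the estimates in [Ku, §4.6] and Kolmogorov's criterion. For those involving $f_1^{-1}$, use (F1), sum over the lattice cubes near $f_1(Q)$, and apply the Cauchy–Schwarz inequality.

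**(F4)** For $x\ne x'$, the distance $\rho_t=|\phi_t(x)-\phi_t(x')|$ is a diffusion on $(0,\infty)$ with generator
$$\mathcal L=(1-B_L)\partial_r^2+(d-1)\frac{1-B_N}{r}\partial_r .$$
Here $1-B_L\asymp r^2\wedge1$. Since $\lambda_1>0$, we have $\rho_t\to\infty$ in probability. Acting on radial functions on $\mathbb R^d$, its semigroup $P_t$ is symmetric for $\mu(dz)=\psi(|z|)dz$, with Dirichlet form $\mathcal E(h)=\int(1-B_L)(h')^2d\mu$. The function $\psi$ is positive and continuous, $\psi(\infty)=1$, and $\psi(r)\asymp r^{d_2-d}$ near $0$.

*Conventions.* Lemmas 8 and 10 are stated for arbitrary sequences of data. They therefore hold uniformly over data obeying given bounds. Events asserting the existence of an orbit or a disc are projections of Borel sets. We complete all $\sigma$-fields and make choices by measurable selection.

## 3. Carrying a disc along an orbit

A *$k$-disc of size* $\delta\in(0,1]$ is a $C^1$ map $\sigma$ from the ball of radius $\delta$ in $\mathbb R^k$ to $\mathbb R^d$, with $D\sigma(0)$ isometric and $[D\sigma]\le\delta^{-1/2}$. Its *centre* is $\sigma(0)$ and its *plane* is the range of $D\sigma(0)$. We often identify it with its image. A $0$-disc is a point.

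A disc lies within $2\delta$ of its centre and restricts to discs of all smaller sizes. For $|u|\le\delta/4$ we have $\|D\sigma(u)-D\sigma(0)\|\le\frac12$. A linear reparametrisation then shows that $\sigma(u)$ is the centre of a subdisc of size $\delta/8$.

For an orbit $x_i=f_i(x_{i-1})$, put $A_i=Df_i(x_{i-1})$, $H_i=H(f_i,x_{i-1})$ and $A_{ij}=A_j\cdots A_{i+1}$. Given $E\in\mathrm{Gr}_k$, let $\Pi_i$ be the orthogonal projection onto $E_i=A_{0i}E$. Given *rates* $a_1,\dots,a_n\ge0$, put $a_{ij}=a_{i+1}+\dots+a_j$ and
$$\Lambda=\max_{0\le i\le j\le n}\max\Big\{e^{a_{ij}}\big\|(A_{ij}|_{E_i})^{-1}\big\|,\ e^{-a_{ij}}\big\|(I-\Pi_j)A_{ij}\big\|\Big\}.$$

**Lemma 4.** Let $L\ge\max\{2,n,H_1,\dots,H_n,\Lambda\}$. Let $\Sigma$ be a disc with size $\delta$, plane $E$ and centre $x'$. Put $\delta'=\min\{1,\delta e^{a_{0n}}\}$, and suppose $|x'-x_0|\le\delta'e^{-a_{0n}}L^{-30}$.

Then $\phi_n(\Sigma)$ contains a disc of size $\delta'L^{-48}$ whose centre is within $1$ of $x_n$. If $x'=x_0$, this disc has centre $x_n$ and plane $E_n$.

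*Proof.* Put $s_i=\delta'e^{-a_{in}}$, so that $s_i\le1$ and $s_0\le\delta$. On unit balls define
$$g_i(z)=\frac{f_i(x_{i-1}+s_{i-1}z)-x_i}{s_i},\qquad\tilde\sigma(u)=\frac{\sigma(s_0u)-x'}{s_0}.$$
Then $Dg_i(0)=\tilde A_i:=e^{-a_i}A_i$, $[Dg_i]\le L$ and $[D\tilde\sigma]\le1$. Consider
$$\mathcal T(u,z_0,\dots,z_n)=\big(z_0-\tilde\sigma(u),\ (z_i-g_i(z_{i-1}))_{i=1}^n,\ \Pi_nz_n\big).$$
It maps between spaces of equal dimension, each normed by the maximum of the norms of the components. We have $\mathcal T(0)=0$ and $[D\mathcal T]\le L$.

Suppose $D\mathcal T(0)(u,z)=(r_0,\dots,r_n,p)$ has norm at most $1$. Then
$$w_j:=(I-\Pi_j)z_j=\sum_{i\le j}(I-\Pi_j)\tilde A_{ij}r_i,$$
so $|w_j|\le(n+1)L\le L^3$. Solving backwards for the other component gives
$$\Pi_iz_i=(\tilde A_{in}|_{E_i})^{-1}p-\sum_{j>i}(\tilde A_{ij}|_{E_i})^{-1}\Pi_j(\tilde A_jw_{j-1}+r_j),$$
which has norm at most $L^7$. Finally $|u|\le|\Pi_0z_0|+1$. Hence $\|D\mathcal T(0)^{-1}\|\le L^8$.

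On the ball of radius $L^{-20}$ we have $\|D\mathcal T-D\mathcal T(0)\|\le L^{-9}$. By the contraction principle, $\mathcal T$ has a local inverse $\Theta$ on the ball of radius $L^{-29}$, with $\|D\Theta\|\le L^9$ and $[D\Theta]\le L^{18}\cdot L\cdot L^{9/2}\le L^{24}$.

Take $r_0=(x'-x_0)/s_0$. For $p\in E_n$ with $|p|\le L^{-48}$, let $z_n(p)$ be the last component of $\Theta(r_0,0,\dots,0,p)$. By construction, $x_n+s_nz_n(p)\in\phi_n(\Sigma)$. Since $\Pi_nz_n(p)=p$, the derivative of $z_n$ contracts no vector. Precomposing with a linear map of norm at most $1$ and scaling by $s_n=\delta'$ gives the required disc. If $r_0=0$, then $z_n(0)=0$, and the formula for $w_n$ shows that the plane is $E_n$. ∎

**Lemma 5.** Let $(A_i)$ be a stationary sequence with $\log\|A_1^{\pm1}\|$ integrable. Let $\chi_1\ge\dots\ge\chi_d$ be its possibly random Lyapunov exponents, and put $\chi_0=\infty$, $\chi_{d+1}=-\infty$. Use a constant rate $a$. Almost surely on $\{\chi_k\ge a\ge\chi_{k+1}\}$, we have $\log\Lambda=o(n)$ for $\nu_k$-almost every $E$.

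*Proof.* Oseledets' theorem [A] gives a basis $(u_l)$ with $|A_{0i}u_l|\le e^{\chi_li+o(i)}$, and gives $|\det A_{0i}|=e^{i\sum\chi_l+o(i)}$. Almost every $E$ is complementary to the span of $u_{k+1},\dots,u_d$. After adding vectors of this span to $u_1,\dots,u_k$, we may assume that the latter span $E$.

Let $U_i$ be the matrix with columns $e^{-\chi_li}A_{0i}u_l$. By Cramer's rule, $\|U_i^{\pm1}\|\le e^{o(i)}$. The first $k$ columns of $U_i$ span $E_i$, and $A_{ij}=U_j\operatorname{diag}(e^{\chi_l(j-i)})U_i^{-1}$. Thus $\Lambda\le\max_{i,j\le n}\|U_i\|\|U_j^{-1}\|=e^{o(n)}$. ∎

From here to the end of Section 5, fix any $k$ with $1\le k\le d/2$ and put $a=\lambda_k>0$. Along the orbit of the centre of a given disc, using its plane and the rate $a$, let
$$\zeta_n=48\log\max\{2,n,H_1,\dots,H_n,\Lambda\}.$$
By (F1), the law of $\zeta_n$ does not depend on the disc. Also $\zeta_n\le C(n+\sum_{i\le n}\log H_i)$, and the $H_i$ are i.i.d. So $\zeta_n$ has all exponential moments and $\zeta_n/n$ is uniformly integrable. Lemma 5 gives $\mathbb E\zeta_n=o(n)$. Fix a nondecreasing sequence $\omega_n$ with
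$$\omega_n=o(n),\qquad \mathbb E\zeta_n=o(\omega_n).$$

By Lemma 4, if a disc has size $e^{-\xi}$, then its image under $\phi_n$ contains a disc around the image of its centre, of size $e^{-\xi'}$ with
$$\xi'=(\xi-an)^++\zeta_n.\tag{2}$$
We call this a *passive step*.

## 4. A disc reaches most nearby targets

Fix $p$ with $d-d_2<p<d_2$.

**Lemma 6.** For each $t$, start the distance process from a law with $\mathbb E\rho_0^{-p}\le e^{o(t)}$. Then $\rho_{st}\to\infty$ in probability for every $s>0$, and $\mathbb E\psi(\rho_t)\to1$.

*Proof.* As $r\to0$, we have $r^p\mathcal Lr^{-p}\to\frac12\beta_Lp(p-d_2)<0$. Hence $\mathcal Lr^{-p}\le-cr^{-p}+C$, and
$$\mathbb E\rho_u^{-p}\le e^{-cu}\,\mathbb E\rho_0^{-p}+C .$$
So $1/\rho_{st/2}$ is tight. A one-dimensional diffusion is stochastically monotone in its starting point, so (F4) gives the first claim. Since $\psi(r)\le C(1+r^{d_2-d})$ and $p>d-d_2$, the variables $\psi(\rho_t)$ are uniformly integrable. The second claim follows. ∎

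*Proof of Proposition 3.* The hypothesis says $d_2>d/2$, which is all that Lemma 6 uses. We may assume $A$ is bounded. By [DS, Theorem 4.1(ii)], there is a random measure $\mathfrak m$ with $\mathfrak m(A')=\lim_s|\phi_{t,s}(A')|$ almost surely for each bounded Borel set $A'$. It is independent of $\mathcal F_t$, and its first two moment measures are $dx$ and $\psi(|x-y|)\,dx\,dy$.

Let $g$ be the density of the image under $\phi_t$ of the uniform law on $A$, and put $Y=\int g\,d\mathfrak m$. Then $\mathbb EY=1$ and $\mathbb EY^2=\mathbb E\psi(\rho_t)$, where the two initial points are independent and uniform in $A$. Therefore
$$\mathbb P\big(\lim_s|\phi_s(A)|>0\big)\ge\mathbb P(Y>0)\ge1/\mathbb E\psi(\rho_t)\to1.\qquad∎$$

**Lemma 7.** Let $h_t$ be radial probability densities with respect to $\mu$. Suppose $\|h_t\|_\infty\le e^{o(t)}$, and $\int_{|z|>\varepsilon\sqrt t}h_t\,d\mu\to0$ for every $\varepsilon>0$. Then
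$$\|P_th_t\|^2_{L^2(\mu)}\le(1+o(1))(8\pi t)^{-d/2}.$$

*Proof.* For $R\ge1$ let $I_j=\{jR\le|z|<(j+1)R\}$. Radial functions satisfy
$$\|h\|^2\le\sum_{j\ge0}\frac{(\int_{I_j}h\,d\mu)^2}{\mu(I_j)}+CR^2\mathcal E(h).\tag{3}$$
For $j\ge1$ this is the Poincaré inequality on an interval, because the weights vary by a bounded factor on $I_j$. On $I_0$, the function $F(r)=\mu(B(0,r))$ satisfies $F\le CrF'$. Integration by parts and the Cauchy–Schwarz inequality give
$$\int_{I_0}(h-h(R))^2d\mu\le C\int_{I_0}r^2(h')^2d\mu,$$
and $r^2\le CR^2(1-B_L(r))$ on $I_0$. This proves (3).

We now use Nash's argument. Put $y(s)=\|P_sh_t\|^2$, so that $y'=-2\mathcal E(P_sh_t)$ and $y(0)\le e^{o(t)}$. By (3), $y\le CR^{-d}-CR^2y'$. Taking $R=1$ gives $y(t/4)\le C$. For later times, taking $R$ to be a large multiple of $y^{-1/d}$ gives $y'\le-cy^{1+2/d}$. Thus $y(t/2)\le Ct^{-d/2}$. Since $\mathcal E(P_sh_t)$ decreases in $s$,
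$$\mathcal E(P_th_t)\le y(t/2)/t\le Ct^{-1-d/2}.$$

Start two particles with difference $z_0$ distributed as $h_t\mu$. Their difference $z_t$ has law $(P_th_t)\mu$. The process $z_s-z_0$ is a martingale with bracket $2\int_0^s(I-b(z_u))du$. By Lemma 6 and the martingale central limit theorem, $z_t/\sqrt t\Rightarrow N(0,2I)$.

Apply (3) to $P_th_t$ with $R=\varepsilon\sqrt t$. The masses of the $I_j$ converge in $\ell^1$ to the Gaussian masses of the rescaled annuli. The numbers $t^{d/2}/\mu(I_j)$ are bounded and converge to the reciprocal volumes of these annuli. By the Cauchy–Schwarz inequality, the limit of $t^{d/2}$ times the sum in (3) is at most the squared $L^2$ norm of the $N(0,2I)$ density, which is $(8\pi)^{-d/2}$. The last term of (3) contributes at most $C\varepsilon^2$. Let $\varepsilon\to0$. ∎

**Lemma 8.** Let $\Sigma_n$ be $k$-discs of size $e^{-o(n)}$ centred at $0$. Let $r_n=e^{-o(n)}\le1$, and let $\mathcal G_n\subset\mathrm{Gr}_k$ be Borel sets with $\nu_k(\mathcal G_n)\to1$. Call $y$ *reached* if $\phi_n(\Sigma_n)$ contains a disc of size $e^{-\omega_n}$ with plane in $\mathcal G_n$ and centre in $B(y,r_n)$. Then for every $R$,
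$$\mathbb E\,\big|\{y\in B(0,R\sqrt n):y\text{ is not reached}\}\big|=o(n^{d/2}).$$

*Proof.* Choose integers $n'\to\infty$ with $\log(1/r_n)=o(n')$ and $n'=o(n)$, and put $t=n-n'$. Let $\sigma$ parametrise $\Sigma_n$, with size $\delta$. Let $m$ be the image under $\sigma$ of the uniform law on $\{|u|\le\delta/4\}$. Let $\chi$ be the uniform density on $B(0,r_n)$. Define
$$J(x)=\det D\phi_{t,n}(\phi_t(x)),\qquad Z(y)=\int J(x)\,\chi(\phi_n(x)-y)\,m(dx).$$
Let $q_n$ be the density of $N(0,nI)$.

*Step 1: $\mathbb E\int(Z-q_n)^2dy=o(n^{-d/2})$.* Conditioning on $\mathcal F_t$ gives
$$\mathbb E\int Z^2dy=\iint P_tG(x-x')\,m(dx)\,m(dx'),\tag{4}$$
where $G$ is the radial function
$$G(z)=\mathbb E\big[\det D\phi_{n'}(z)\det D\phi_{n'}(0)\,(\chi*\chi)(\phi_{n'}(z)-\phi_{n'}(0))\big].$$
We have $\|G\|_\infty\le\|\chi\|_\infty C^{n'}=e^{o(n)}$. By translation invariance and a change of variables, $G$ is the Lebesgue density of $\phi_{n'}^{-1}(U)-\phi_{n'}^{-1}(U')$, where $U,U'$ are independent with density $\chi$. Since $\phi_{n'}^{-1}$ has the law of $\phi_{n'}$, Lemma 6 gives $\int G\,d\mu=\mathbb E\psi(\rho_{n'})\to1$. As $n'=o(n)$, the normalised $G$ satisfies the hypotheses of Lemma 7.

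Under $m\otimes m$, the distance $|x-x'|$ is at most $1$ and has Lebesgue density at most $C/\delta$. To see this, consider a ray $u+se$ in the parameter ball. Both $D\sigma\,e$ and $(\sigma(u+se)-\sigma(u))/s$ lie within $\frac12$ of the unit vector $D\sigma(0)e$. So $|\sigma(u+se)-\sigma(u)|$ has derivative at least $\frac14$ in $s$, and polar coordinates give the bound.

Put $\varepsilon_n=\delta n^{-d}/(1+\|G\|_\infty)=e^{-o(n)}$. Distances below $\varepsilon_n$ contribute $O(n^{-d})$ to (4). The rest of the law of the distance has a $\mu$-density $h\le C\varepsilon_n^{-d}/\delta=e^{o(n)}$, with mass tending to $1$. Its contribution is, by Lemma 7,
$$\langle h,P_tG\rangle_\mu\le\|P_{t/2}h\|\,\|P_{t/2}G\|\le(1+o(1))(4\pi n)^{-d/2}.$$

By (F2), $J(x)$ has mean $1$ and is independent of $\phi_n(x)$. Hence $\mathbb E\int Zq_n=\int\chi*q_{2n}\,dm\sim(4\pi n)^{-d/2}$. Since $\int q_n^2=(4\pi n)^{-d/2}$, Step 1 follows.

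*Step 2: most of $Z$ is carried by large discs.* For $x$ in the support of $m$, follow its orbit with its tangent plane $E$. Use the rate $a$ up to time $t$ and the rate $a+a_*$ afterwards. Call $x$ *regular* if
$$48\log\max\{2,n,H_1,\dots,H_n,\Lambda\}\le\omega_n\quad\text{and}\quad E_n\in\mathcal G_n .$$
By (F2), under the measure $J(x)\mathbb P$ the matrices $A_i$ have their original law, except that the last $n'$ are multiplied by $e^{a_*}$. So $(\Lambda,E_n)$ has the law it has under $\mathbb P$ with constant rate $a$. Also $\mathbb E[J;H_i>n]\le\mathbb E[H_1^d;H_1>n]=o(1/n)$. Therefore $\mathbb E[J(x);x\text{ is not regular}]\to0$ uniformly in $x$. The part $Z'$ of $Z$ coming from irregular points thus satisfies $\mathbb E\int Z'dy\to0$.

On $B(0,R\sqrt n)$ we have $q_n\ge c_Rn^{-d/2}$. By Markov's inequality, $Z>q_n/2>Z'$ on this ball, outside a set of expected volume $o(n^{d/2})$. For such $y$, some regular $x$ has $\phi_n(x)\in B(y,r_n)$. Apply Lemma 4 to the subdisc centred at $x$. Since $\delta e^{an}/8\ge1$ for large $n$, the point $y$ is reached. ∎

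## 5. Steering

Call a speed $u>0$ *attainable* by $k$-discs if there are $S\in\mathbb N$ and $\alpha,C>0$ with the following property. For every $k$-disc $\Sigma_0$ and every $u$-Lipschitz path $g$, there are $\mathcal F_{jS}$-measurable $k$-discs $\Sigma_j$, with centres $X_j$ and sizes $e^{-\xi_j}$, such that $\Sigma_{j+1}\subset\phi_{jS,(j+1)S}(\Sigma_j)$ and
$$\mathbb E\big[e^{\alpha\Phi_j}\mid\mathcal F_{iS}\big]\le C+Ce^{C\Phi_i-(j-i)/C}\quad(i\le j),\qquad\Phi_j:=|X_j-g(jS)|+\xi_j.\tag{5}$$

**Lemma 9.** Let $0<\varepsilon<1$ and $\eta=(\varepsilon/6)^2$. Let $S$ be large enough in terms of $\varepsilon$, and let $\ell\ge\sqrt S$. Suppose that for every unit vector $e$ and every $k$-disc $\Sigma$ of size $e^{-\omega_S}$ centred at $0$,
$$\mathbb P\big(\phi_S(\Sigma)\text{ contains a disc of size }e^{-\omega_S}\text{ whose centre }X\text{ has }e\cdot X\ge\ell\big)\ge1-\eta.\tag{6}$$
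Then $(1-\varepsilon)\ell/S$ is attainable.

*Proof.* Given $\Sigma_j$, put $y=g(jS)$ and let the unit vector $e$ point from $X_j$ to $y$. If $\xi_j\le\omega_S$ and the translate of the event in (6) occurs, let $\Sigma_{j+1}$ be the disc it provides. Otherwise take a passive step. We use a drift argument as in [H].

Put $\kappa=d+2$ and
$$\pi(\xi)=\kappa\ell\Big(1+\frac{\xi}{aS}\Big)1_{\xi>\omega_S},\qquad\Psi_j=|X_j-g(jS)|+\pi(\xi_j).$$
Let $\varpi=2\kappa\ell\zeta_S/\omega_S$, where $\zeta_S$ belongs to the passive step from $\Sigma_j$. For large $S$ we have $\omega_S\le aS$ and $\mathbb E\varpi\le\eta\ell$. We claim
$$\pi(\xi_{j+1})-\pi(\xi_j)\le\varpi-\kappa\ell\,1_{\xi_j>\omega_S}.$$
For a passive step this follows from (2), treating $\xi_j>aS$ and $\xi_j\le aS$ separately. For the other step both values of $\pi$ vanish. Hence $\Psi_{j+1}-\Psi_j\le\Gamma$, where
$$\Gamma=|X_{j+1}-y|-|X_j-y|+(1-\varepsilon)\ell+\varpi-\kappa\ell\,1_{\xi_j>\omega_S}.$$

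Condition on $\mathcal F_{jS}$ and write $\Delta=X_{j+1}-X_j$. By (F3), each exponential moment of $|\Delta|$ and of $|\Gamma|$ is bounded uniformly in $\Sigma_j$ and $y$.

If $\xi_j>\omega_S$, then $\Delta$ is Gaussian and $\mathbb E\Gamma\le(\sqrt d+1+\eta-\kappa)\ell\le-\ell$.

If $\xi_j\le\omega_S$, then $\Psi_j=|X_j-y|$. On the failure event, $\Delta$ equals the Gaussian displacement of the centre. So $\mathbb E[e\cdot\Delta]\ge(1-\eta)\ell-\sqrt{\eta S}$ by the Cauchy–Schwarz inequality. Also
$$|X_{j+1}-y|-|X_j-y|\le-e\cdot\Delta+|\Delta|^2/(2\Psi_j).$$
Thus $\mathbb E\Gamma\le-\varepsilon\ell/2+C_S/\Psi_j$.

In both cases $\mathbb E\Gamma\le-\varepsilon\ell/4$ once $\Psi_j$ exceeds a constant. For small $\alpha'>0$, Taylor's formula then gives $\mathbb E[e^{\alpha'\Psi_{j+1}}\mid\mathcal F_{jS}]\le\theta e^{\alpha'\Psi_j}+C$ with $\theta<1$. Iteration yields (5), because $1+\Psi_j\asymp1+\Phi_j$. ∎

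By Lemma 8, with probability tending to one some $y\in B(0,3\sqrt S)$ with $e\cdot y\ge2\sqrt S$ is reached. So (6) holds with $\ell=\sqrt S$ for large $S$. Hence **some speed $c_0>0$ is attainable**. Applying (5) to a straight path shows that $v\ge c_0>0$.

**Lemma 10 (delivery).** Let $T\to\infty$, and let $n\asymp T$ be integers. Let $\Sigma$ be $k$-discs of size $e^{-o(T)}$ with centres $x$, and let $|y-x|\le c_0n/3$. Let $r=e^{-o(T)}\le1$ and $\nu_k(\mathcal G)\to1$. Let $U$ be uniform in $B(0,\sqrt T)$ and independent of the flow.

Then, with probability tending to one, $\phi_n(\Sigma)$ contains a disc of size $e^{-\omega_n}$ with plane in $\mathcal G$ and centre in $B(y+U,r)$.

*Proof.* Apply (5) to the path that goes from $x$ to $y$ at speed $c_0$ and stays there. Take $j=\lfloor n/(2S)\rfloor$. Then $g(jS)=y$, and $\Phi_j$ is tight because $\Phi_0=o(T)$. Now apply Lemma 8 to $\Sigma_j$ for the remaining time $n-jS$. ∎

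## 6. Fast regular segments exist

Record step $i$ of an orbit by the *letter* $Y_i=(\Delta_i,A_i,H_i)$, where $\Delta_i=x_i-x_{i-1}$. Letters lie in the Polish space $\mathcal Y=\{(\Delta,A,H):\|A^{\pm1}\|\le H\}$. For an open set $\mathcal O\subset\mathcal Y^n$, put
$$p_n(\mathcal O)=\mathbb P\big(\text{some orbit starting in }[0,n]^d\text{ has }(Y_1,\dots,Y_n)\in\mathcal O\big).$$

Given $k$, $V$ and $\eta_T$, put $L_T=e^{\eta_TT}$. Call a word of length $T$ *good* if
$$\Big|\sum_i\Delta_i\Big|<VT,\qquad\max_iH_i<L_T,\qquad\nu_k\{E:\Lambda<L_T\}>1-\eta_T,\tag{7}$$
where $\Lambda$ is computed with rate $0$. Good words form an open set, by Fatou's lemma. Let $\mathcal O(N,T,u)$ be the set of concatenations of $N$ good words whose total displacement has norm greater than $uNT$.

**Proposition 11.** The constant $v$ is finite. There are $k\in[1,d/2]$, $V>v$, $p_0>0$, and a sequence $\eta_T\to0$ with $L_T\ge T$, such that for every $u<v$ and every $N$,
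$$p_{NT}(\mathcal O(N,T,u))\ge p_0\quad\text{for all large }T.$$

*Proof. Step 1: a bound along all orbits.* Let $R$ and $H^*$ be the suprema over $Q$ of $|f_1(x)-x|$ and $H(f_1,x)$. By (F3), there is a continuous increasing function $\varphi$ with $\varphi(r)\ge r$, $\varphi(r)/r\to\infty$ and $\mathbb Ee^{2\varphi(R)}<\infty$.

Consider chains of lattice cubes $Q=Q_0,\dots,Q_m$ with $f_i(Q_{i-1})\cap Q_i\ne\emptyset$. Give step $i$ the weight $e^{\varphi(R)}H^*$, computed for $f_i$ on $Q_{i-1}$. By independence, the expected sum over chains of the product of the weights is at most $(\mathbb E[(2R+4)^de^{\varphi(R)}H^*])^m$. So there is $K_0$ such that, outside an event of probability at most $e^{-m}$, every orbit from $Q$ satisfies
$$\sum_{i\le m}\big(\varphi(|\Delta_i|)+\log H_i\big)\le K_0m.\tag{8}$$
In particular $v\le K_0$.

*Step 2: no orbit sees an unlikely set of words often.* Fix $n$, an open set $\mathcal O\subset\mathcal Y^n$, and $q\in(0,1)$. Let $\mathcal B_m$ be the event that some orbit from $Q$ satisfies (8) and has $(Y_{i+1},\dots,Y_{i+n})\in\mathcal O$ for at least $qm$ indices $i\in[0,m-n]$.

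On $\mathcal B_m$, some residue class $o$ modulo $n$ contains at least $qm/n$ such indices. Along this class, record the coarse positions $z_j=\lfloor x_{o+jn}/n\rfloor\in\mathbb Z^d$. There are at most $m/n$ of them, and (8) gives $|z_0|+\sum|z_j-z_{j-1}|\le Cm/n$. The number of such sequences is at most $e^{Cm/n}(\sum_{z\in\mathbb Z^d}e^{-|z|})^{m/n}$. There are at most $2^{m/n}$ choices of the successful indices. Disjoint time blocks are independent, so
$$\mathbb P(\mathcal B_m)\le n\big(C_0\,p_n(\mathcal O)^q\big)^{m/n},$$
where $C_0$ depends only on $K_0$ and $d$.

*Step 3: a stationary fast orbit.* Consider the triples $(n,\mathcal O,q)$ in which $q$ is rational, $\mathcal O$ is a finite union of sets from a fixed countable base, and $C_0p_n(\mathcal O)^q<1$. There are countably many, and each has $\mathbb P(\mathcal B_m)$ exponentially small.

By (1), the event $\{M_m\ge(1-1/j)vm\}$ is not exponentially unlikely. So for each $j\ge2$ we can choose $m_j\ge j$, a realisation of the flow, and an orbit from $Q$ with these properties: the orbit has displacement at least $(1-1/j)vm_j$, it satisfies (8), and $\mathcal B_{m_j}$ fails for the first $j$ triples.

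Extend the word of this orbit periodically and shift it uniformly at random. By (8), the resulting stationary laws on $\mathcal Y^{\mathbb Z}$ are tight, and $\Delta_1$ is uniformly integrable under them. A subsequential limit $\mathbb Q$ is stationary, makes $|\Delta_1|$ and $\log H_1$ integrable, and has $|\mathbb E_{\mathbb Q}\Delta_1|\ge v$.

The portmanteau theorem gives $\mathbb Q(\mathcal O)\le q$ for each of our triples. Approximating open sets from inside, we obtain, for all open $\mathcal O\subset\mathcal Y^n$ and rational $q$,
$$\mathbb Q(\mathcal O)>q\quad\Longrightarrow\quad p_n(\mathcal O)\ge C_0^{-1/q}.\tag{9}$$

*Step 4: choice of $k$.* Under $\mathbb Q$, the velocity $w=\lim n^{-1}\sum_{i\le n}\Delta_i$ and the Lyapunov exponents $\chi_l$ exist, and $\mathbb Q(|w|\ge v)>0$. Choose $k\in\{0,\dots,d\}$, $V$, and a rational $q>0$ such that the invariant event
$$\mathcal I=\{v\le|w|<V,\ \chi_k\ge0\ge\chi_{k+1}\}$$
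has probability greater than $q$.

Let $*$ denote reversal of words, with each letter replaced by $(-\Delta,A^{-1},H)$. A reversed orbit is an orbit of $(f_n^{-1},\dots,f_1^{-1})$, and this sequence has the law of $(f_1,\dots,f_n)$. Suppose all words in $\mathcal O$ have displacement less than $Vn$. Covering the possible endpoints by cubes of side $n$ gives $p_n(\mathcal O)\le(2V+3)^dp_n(\mathcal O^*)$.

Consequently, for such sets, (9) holds for both $\mathbb Q$ and its reversal $\mathbb Q^*$, with right side $p_0=(2V+3)^{-d}C_0^{-1/q}$. Reversal replaces $w$ by $-w$ and $\chi_l$ by $-\chi_{d+1-l}$. It therefore replaces $k$ by $d-k$, and we may assume $k\le d/2$.

Almost surely $\max_{i\le T}\log H_i=o(T)$. By Lemma 5, if $\eta_T\to0$ slowly enough, then
$$\mathbb Q\big(\mathcal I\cap\{(Y_1,\dots,Y_T)\text{ is not good}\}\big)\to0.$$
By stationarity, $\mathbb Q(\mathcal O(N,T,u))>q$ for large $T$. This gives the required bound.

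*Step 5: $k\ne0$.* Suppose $k=0$. With probability at least $p_0$, some good orbit from $[0,T]^d$ moves more than $vT/2$ in time $T$. By Lemma 4 for $0$-discs, every point within $L_T^{-30}$ of its start moves more than $vT/2-2$. By (F2), the expected volume of such points in $[-1,T+1]^d$ is at most $CT^de^{-cT}$. Thus $p_0L_T^{-30d}\le CT^de^{-cT}$, contradicting $L_T=e^{o(T)}$. ∎

## 7. Gluing the fast segments

From now on $k$ is given by Proposition 11.

**Proposition 12.** Every $u\in(0,v)$ is attainable by $k$-discs.

*Proof.* Fix $\varepsilon\in(0,1)$ and a unit vector $e$. Put $\eta=(\varepsilon/6)^2$ and $c_1=c_0/4<V$. We will verify (6).

*Step 1: an auxiliary growth model.* Let $F_1,F_2,\dots$ be independent copies of the block $(f_1,\dots,f_T)$. Call $y$ good for $F_j$ if its orbit through that block has a good word, and write $F_j(y)$ for the endpoint of that orbit. Starting from $\mathcal A_0=\{0\}$, put
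$$\mathcal A_j=\big(\mathcal A_{j-1}+B(0,c_1T)\big)\cup\{F_j(y):y\in\mathcal A_{j-1}\text{ is good for }F_j\}.$$
So in each block one may either move freely at low speed or follow a good orbit. Let $W=\sup_{y\in\mathcal A_N}e\cdot y$.

Let $m_i(A)$ be the expected supremum of $e\cdot y$ after $i$ steps started from $A$. It is monotone in $A$. With $J=\lceil V/c_1\rceil$,
$$m_i(A)\le m_i(A+B(0,VT))\le m_{i+J}(A)\le m_i(A)+JVT.$$
The middle inequality uses $J$ initial free moves. The last holds because each of the final $J$ steps gains at most $VT$.

We have $\mathcal A_{j-1}\subset\mathcal A_j\subset\mathcal A_{j-1}+B(0,VT)$. Hence the martingale $\mathbb E[W\mid F_1,\dots,F_j]=m_{N-j}(\mathcal A_j)$ has increments bounded by $JVT$. Azuma's inequality gives, with $c$ independent of $N$ and $T$,
$$\mathbb P\big(|W-\mathbb EW|\ge N^{2/3}T\big)\le2e^{-cN^{1/3}}.\tag{10}$$

Apply Proposition 11 with $N-1$ blocks and a speed in $(u,v)$. Cover the starting cube by $CN^d$ balls of radius $c_1T$, and the sphere of directions by finitely many small caps. By (F1), for large $T$ the following has probability at least $c'N^{-d}$: some orbit from $B(0,c_1T)$ is good in $N-1$ successive blocks and advances at least $u(N-1)T$ in direction $e$. Here $c'>0$ is independent of $N$. Using the first block to reach the start of this orbit, we get
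$$\mathbb P\big(W\ge(u(N-1)-c_1)T\big)\ge c'N^{-d}.$$

For large $N$ this exceeds the right side of (10), so $\mathbb EW\ge(u(N-1)-c_1-N^{2/3})T$. Applying (10) again, we can fix $N$ such that for all large $T$,
$$\mathbb P\big(W>(1-\varepsilon)uNT\big)\ge1-\eta/2.\tag{11}$$

For $I=\{j_1<\dots<j_s\}\subset\{1,\dots,N\}$, put $j_0=0$ and $j_{s+1}=N+1$. An *$I$-itinerary* is a sequence $y_1,\dots,y_{s+1}$ with three properties, in which $y_0'=0$ and $y_i'=F_{j_i}(y_i)$:

- $y_i$ is good for $F_{j_i}$ for $i\le s$;
- $|y_i-y_{i-1}'|\le(j_i-j_{i-1}-1)c_1T$ for $i\le s+1$;
- $e\cdot y_{s+1}>(1-\varepsilon)uNT$.

The event $\Omega_I$ that an $I$-itinerary exists depends only on $(F_j)_{j\in I}$. The event in (11) is $\bigcup_I\Omega_I$.

*Step 2: realising an itinerary.* Put $\tau=\lceil\varepsilon T\rceil$ and $S=NT+(N+1)\tau$. Let block $j$ occupy the time interval $[j(T+\tau)-T,\,j(T+\tau)]$.

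Let $U_1,\dots,U_{N+1}$ be independent, uniform in $B(0,\sqrt T)$, and independent of the flow. Define $F_j$ from the maps $f$ of block $j$ by replacing each with $z\mapsto f(z+U_j)-U_j$. By translation invariance, the $F_j$ have the law used in Step 1. Moreover, for each $I$ the following three families are independent: $(F_j)_{j\in I}$, the shifts $(U_j)$, and the original maps outside the blocks in $I$.

Let $\Sigma$ be a disc of size $e^{-\omega_S}$ centred at $0$, and put $r=e^{-\omega_S}L_T^{-48}=e^{-o(T)}$. Fix $I$, condition on $(F_j)_{j\in I}$, and on $\Omega_I$ choose an itinerary.

Suppose that at the end of block $j_{i-1}$ the image of $\Sigma$ contains a disc of size $r$ with centre within $\sqrt T+1$ of $y_{i-1}'$. This holds at time $0$ for $i=1$. The time until block $j_i$ begins, or until $S$ if $i=s+1$, is
$$n_i=(j_i-j_{i-1})(T+\tau)-T\in[\varepsilon T,S].$$
The distance from the centre to $y_i$ is at most $c_1n_i+\sqrt T+1$, which is at most $c_0n_i/3$ for large $T$.

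The flow during this interval and the shift $U_{j_i}$ are independent of everything used so far. By Lemma 10, with conditional probability $1-o(1)$ we obtain a disc of size $e^{-\omega_S}$ centred within $r$ of $y_i+U_{j_i}$. For $i\le s$, we also require its plane to lie in the set $\{E:\Lambda<L_T\}$ of (7) for the good orbit of $y_i$.

In the original coordinates, that good orbit runs from $y_i+U_{j_i}$ to $y_i'+U_{j_i}$. Lemma 4, with rate $0$ and $L=L_T$, carries our disc through the block. It gives a disc of size $r$ centred within $\sqrt T+1$ of $y_i'$, so the induction continues.

At time $S$ we obtain a disc of size $e^{-\omega_S}$ whose centre $X$ satisfies
$$e\cdot X\ge\ell:=(1-\varepsilon)uNT-\sqrt T-1 .$$
Thus, for each $I$, the probability that $\Omega_I$ occurs and the event in (6) fails is $o(1)$ as $T\to\infty$, uniformly in $\Sigma$ and $e$. There are $2^N$ sets $I$, and $N$ is fixed. Together with (11), this proves (6) for large $T$.

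By Lemma 9, the speed $(1-\varepsilon)\ell/S\ge(1-\varepsilon)^2u/(1+2\varepsilon)-o(1)$ is attainable, and hence so is every smaller speed. Since $\varepsilon$ and $u<v$ were arbitrary, the proposition follows. ∎

## 8. Proof of Theorem 1

*Upper bounds.* Fix $u>v$. By (1), (F3) and the Borel–Cantelli lemma, almost surely the following hold for all large $n$, all $i\le n$ and all $x\in B(0,n^2)$:
$$\sup_{s\le1}|\phi_{i,i+s}(x)-x|\le n^{1/3},\qquad|\phi_{i,i+j}(x)-x|\le uj\quad(n^{1/3}\le j\le n).$$
The first bound keeps $\phi_i(K)$ inside $B(0,n^2)$. Therefore
$$|\phi_{s'}(x)-\phi_s(x)|\le u(s'-s)+Cn^{2/3}\qquad(x\in K,\ 0\le s\le s'\le n).\tag{12}$$
By the Arzelà–Ascoli argument, every sequence of rescaled trajectories with $t\to\infty$ has a subsequence converging to a $u$-Lipschitz path from $0$. Letting $u\downarrow v$ gives one half of (b) and the outer inclusion in (c).

For the lower bounds, note that $K$ contains a $k$-disc $\Sigma_0$. In the construction (5), the compact sets $\phi_{jS}^{-1}(\Sigma_j)\subset K$ are nested. So some $x\in K$ satisfies $|\phi_{jS}(x)-X_j|\le2$ for all $j$.

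*Parts (a) and (b).* Let $g$ be $u$-Lipschitz on $[0,1]$, with $u<v$ and $g(0)=0$. Apply Proposition 12 to the path $s\mapsto ng(\min\{s/n,1\})$. By (5),
$$\mathbb P\big(\max_{j\le n}\Phi_j>n^{1/3}\big)\le Cne^{-\alpha n^{1/3}}.\tag{13}$$
This is summable. Using (12) to interpolate between times, we see that almost surely the distance from $g$ to the set of rescaled trajectories tends to $0$. Countably many such $g$ are dense in the compact set of $v$-Lipschitz paths from $0$. This proves (b), and evaluation at $s=1$ gives (a).

*Part (c).* Let $|y|\le(v-\varepsilon)n$. Apply (5) to the path that travels from $0$ to $y$ at speed $v-\varepsilon/2$ and then stays there. It arrives by time $(1-c)n$.

Choose at least $c'\sqrt n$ indices $j_l$, spaced $\lceil\sqrt n\rceil$ apart, with $(1-c)n\le j_lS\le n-S$. Say that trial $l$ succeeds if $\phi_{j_lS,j_lS+1}(X_{j_l})\in B(y,r/2)$.

On $\{\Phi_{j_l+1}\le n^{1/3}\}$, inequality (5) shows that, given $\mathcal F_{(j_l+1)S}$, the point $X_{j_{l+1}}$ lies within a fixed distance of $y$ with probability at least $\frac12$. By (F2), trial $l+1$ then succeeds with conditional probability at least some $p(r)>0$. So the probability that all trials fail is at most $(1-p(r))^{c'\sqrt n-1}$ plus the bound (13). A union bound over an $r/2$-net of $B(0,(v-\varepsilon)n)$ and the Borel–Cantelli lemma prove the inner inclusion at integer times. Monotonicity of $\mathcal W_t$ gives it for all large $t$.

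*Part (d).* By (5), almost surely $\Phi_j=O(\log j)$. By (F3), the maximal displacement of $\Sigma_j$ during $[jS,(j+1)S]$ is also almost surely $O(\log j)$. The point $x$ found above has the required property. ∎

## 9. Proof of Theorem 2

For this flow $B_L=e^{-r^2/2}$ and $B_N=(1-\frac{r^2}{d-1})B_L\le B_L$. Thus $\beta_L=1$ and $\lambda_1=d/2$.

*Part 1.* We use the second moment method familiar from directed polymers. Let $|\theta|^2=d^2/8$ and $u<|\theta|$, and put
$$Z_n=\int_Qe^{\theta\cdot(\phi_n(x)-x)-n|\theta|^2/2}\,1_{\{|\phi_n(x)-x|\ge un\}}\,dx .$$
Then $\mathbb EZ_n\to1$. The martingales $\theta\cdot(\phi_t(x)+\phi_t(x'))$ and $\phi_t(x)-\phi_t(x')$ have zero covariation. So the Girsanov change of measure associated with the first leaves the law of $\rho$ unchanged. Since $\theta\cdot b\,\theta\le|\theta|^2B_L$,
$$\mathbb EZ_n^2\le\iint_{Q\times Q}\mathbb E\exp\Big(|\theta|^2\int_0^nB_L(\rho_s)\,ds\Big)dx\,dx'.$$

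Take $p=d/2\le d-2$. Using $1-B_L\ge r^2B_L/2$, we find
$$r^p\mathcal Lr^{-p}=-p(d-2-p)\frac{1-B_L}{r^2}-pB_L\le-\tfrac12p(d-p)B_L=-|\theta|^2B_L .$$
Thus $\rho_t^{-d/2}\exp(|\theta|^2\int_0^tB_L(\rho_s)ds)$ is a supermartingale. The expectation under the double integral is therefore at most
$$n^d|x-x'|^{-d/2}+e^{n|\theta|^2}\,\mathbb P(\rho_n>n^2).$$
Gaussian tails make the second term negligible, so $\mathbb EZ_n^2\le Cn^d$. Hence $\mathbb P(M_n\ge un)\ge\mathbb P(Z_n>0)\ge cn^{-d}$. By (1), $v\ge u$.

*Parts 2 and 3.* These are chaining bounds in the spirit of [S]. Let $p\ge1$, $|\theta|^2=p(d+p)$, and $F(x)=e^{\theta\cdot\phi_n(x)/p}$. By (F2), for unit vectors $e$,
$$\mathbb EF(x)^p+\mathbb E|\partial_eF(x)|^p\le Ce^{\theta\cdot x+n|\theta|^2}.\tag{14}$$

For $p=1$, integration along the arc gives $\mathbb E\max_\gamma e^{\theta\cdot\phi_n}\le Ce^{n|\theta|^2}$ with $|\theta|=\sqrt{d+1}$. Markov's inequality over a fine finite net of directions, the Borel–Cantelli lemma and (12) prove Part 2.

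For Part 3, take $p>2$ so close to $2$ that $|\theta|<u$. Fix $y$, and put $\gamma(s)=\phi_{n,n+s}^{-1}(y)$ for $s\in[0,1]$. The point $y$ is swept during $[n,n+1]$ exactly when $\phi_n^{-1}(\gamma)$ meets $K$. The path $\gamma$ is independent of $\phi_n$, so by (F1) we may replace $\phi_n^{-1}$ by $\phi_n$ in computing this probability.

Each $\gamma(s)-y$ is Gaussian. Also $\|\gamma(s')-\gamma(s)\|_{L^q}\le C_q|s'-s|^{1/2}$ for all $q$. Indeed, for $s<s'$ the point $\phi_{n+s,n+s'}^{-1}(y)$ is Gaussian around $y$ and independent of $\phi_{n,n+s}^{-1}$, which is Lipschitz in $L^q$. By (14) and the Cauchy–Schwarz inequality,
$$\mathbb E|F(\gamma(s))-F(\gamma(s'))|^p\le C|s-s'|^{p/2}e^{\theta\cdot y+n|\theta|^2}.$$
Since $p/2>1$, Kolmogorov's criterion gives $\mathbb E\max_sF(\gamma(s))^p\le Ce^{\theta\cdot y+n|\theta|^2}$.

Choose $\theta$ opposite to $y$ and sum over $n\le t$. This gives
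$$\mathbb P(y\in\mathcal W_t(K))\le C_Ke^{-|\theta|(|y|-|\theta|t)}.$$
So $\mathbb E|\mathcal W_{n+1}(K)\setminus B(0,un)|$ is summable in $n$, which proves Part 3.

Finally, $d^2/8>d+1$ for $d\ge9$, and $d^2/8>2d+4$ for $d\ge18$. ∎
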